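\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cCe}{\cC^{\mathrm{e}}}
\newcommand{\cCexp}{\cC^{\mathrm{exp}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cQexp}{\cQ^{\mathrm{exp}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\llp}{\mathopen{(\!(}}
\newcommand{\rrp}{\mathclose{)\!)}}

\newtheorem{mainthm}{Theorem}
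\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{convention}[subsection]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic values of motivic functions]{Generic values of motivic functions, finite tests for nullity, and loci of integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers and Halupczok proved that a motivic constructible exponential function is determined by its values at all points. We show that all these values can be replaced by a single one, the generic value of an auxiliary function which has no exponentials and is chosen uniformly in families. Loci of identical vanishing and of integrability are therefore generic zero loci, at the level of Grothendieck rings. For algebraically closed residue fields, a bounded number of values of the function itself is enough. In contrast, non-negative motivic functions are not determined by their values, whatever the residue fields are.
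\end{abstract}

\maketitle

\section{Introduction}

In the theory of motivic integration of Cluckers and Loeser \cite{CL08,CL10}, the integrands on a definable set $X$ belong to rings $\cC(X)\subset\cCe(X)\subset\cCexp(X)$ given by generators and relations. Cluckers and Halupczok \cite{CH,CHc} attached to such an element $f$ a value $f(x)$ at each point $x$ on $X$, lying in a localized Grothendieck ring. They proved that $f$ is zero as soon as all its values are, and deduced that relative integrability can be decided in the fibers. Evaluation has since been used for the motivic Fundamental Lemma \cite{FLW} and for motivic Mellin transforms \cite{CLNV}.

This test for nullity involves every point of $X$ over every field under consideration. If $f$ depends on a parameter, it does not describe the set of parameters for which $f$ vanishes identically, or is integrable. After specialization to local fields, both sets are zero loci, by a theorem of Cluckers, Gordon and Halupczok \cite[Theorem 4.4.4]{CGH}. In that setting, vanishing on the whole residue field becomes one equation by summing squares of absolute values. No such device is available in Grothendieck rings, and the survey \cite[Section 3.2]{C26} notes that loci at the motivic level have yet to be fully developed. In this paper we give a substitute for the sum of squares.

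\subsection{}
We work with a collection $\cS$ of valued fields $k\llp t\rrp$ as in Convention \ref{conv}. This includes all the collections of \cite[Section 2.7]{CL08}, with an arbitrary theory of residue fields of characteristic zero. Definable means $\cS$-definable, and $X_z$ denotes the fiber of a definable map $X\to Z$ above a point $z$.

\begin{mainthm}[One generic value]\label{thm:generic}
Let $X\to Z$ be a definable map and let $f_1,\dots,f_s$ be in $\cCexp(X)$. There exist $n\ge0$ and $h_1,\dots,h_s$ in $\cC(Z\times\RF^n)$ with the following property. Let $z$ be a point on $Z$, let $c_1,\dots,c_s$ be in $\cC(\{z\})$, and put
\[
f=\sum_j c_j\,f_j|_{X_z},\qquad h=\sum_j c_j\,h_j(z,\cdot).
\]
Then the following are equivalent.
\begin{enumerate}
\item One has $f(x)=0$ for every point $x$ on $X_z$.
\item One has $f=0$ in $\cCexp(X_z)$.
\item The generic value $h(\eta)$ is zero.
\end{enumerate}
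Furthermore, $f_j=0$ in $\cCexp(X)$ if and only if the generic value $h_j(z,\eta)$ is zero for every point $z$ on $Z$.
\end{mainthm}

Some comments on the statement are in order.
\begin{itemize}
\item The generic value of $h$ is its germ along the nonempty Zariski open subsets of $\RF^n$; see Definition \ref{def:generic}. If the residue fields are algebraically closed, it is one element of the localized Grothendieck ring of varieties over a rational function field $F_z(y_1,\dots,y_n)$.
\item The equivalence of (1) and (2) is due to \cite{CH}. The new condition is (3), and the point is that the $h_j$ depend neither on $z$ nor on the $c_j$. With $s=1$ and $c_1=1$, it says that the locus where $f_1$ vanishes identically is the generic zero locus of one function.
\item The $h_j$ are of class $\cC$, even if the $f_j$ involve exponentials.
\end{itemize}

In the geometric case, condition (1) itself can be cut down to finitely many points.

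\begin{mainthm}[Finitely many points]\label{thm:finite}
In Theorem \ref{thm:generic}, suppose that the residue fields are algebraically closed. Then there is an integer $N$ such that, for every point $z$ on $Z$, there is a set $E_z$ of at most $N$ points on $X_z$ with the following property. For all $c_1,\dots,c_s$ in $\cC(\{z\})$, conditions \textup{(1)--(3)} are equivalent to
\begin{enumerate}
\item[(4)] One has $f(x)=0$ for every $x$ in $E_z$.
\end{enumerate}
\end{mainthm}

In particular, evaluation at finitely many points is injective on any given finitely generated $\cC(\{z\})$-submodule of $\cCexp(X_z)$.

Theorem 2 of \cite{CH} treats functions which are integrable in every fiber. Our next result contains it and drops this hypothesis. Integrability is meant as in \cite[Section 3.4]{CH}.

\begin{mainthm}[Loci of integrability]\label{thm:int}
Let $X\to Z$ be a definable map with fibers of dimension at most $d$, and let $f$ be in $\cCexp(X)$. There exist $f^{\rm int}$ in $\cCexp(X)$, integrable in relative dimension $d$ over $Z$, and $h$ in $\cC(Z\times\RF^n)$ for some $n$, such that the following are equivalent for every point $z$ on $Z$.
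\begin{enumerate}
\item The function $f|_{X_z}$ is integrable in dimension $d$.
\item One has $f|_{X_z}=f^{\rm int}|_{X_z}$.
\item The generic value $h(z,\eta)$ is zero.
\end{enumerate}
\end{mainthm}

The integral of \cite{CL08} is first constructed on semirings $\cC_+(X)$ of non-negative functions, which the results of \cite{CH} do not cover. It turns out that the evaluation theorem cannot be extended to them.

\begin{mainthm}[Non-negative functions]\label{thm:plus}
For every $\cS$, there are two different elements of $\cC_+(\VG_{\ge0})$ which have the same value in $\cC_+(\{x\})$ at every point $x$.
\end{mainthm}

\subsection{}
Two questions remain open. The literal analogue of \cite[Theorem 4.4.4]{CGH} would have no generic parameter, with $h$ in $\cCexp(Z)$. We can neither prove nor disprove this. We also do not know whether Theorem \ref{thm:finite} holds for all residue fields, for instance for pseudo-finite ones.

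The points in Theorem \ref{thm:finite} do have to be allowed to be transcendental. Over the base field $\CC$, the function $[\{v\mid v^2=y\}]-2$ on $\RF^\times$ from \cite[Example 3.5.3]{CH} vanishes at each $y\in\CC^\times$. It is not zero, since its sum over $y$ is $1-\LL$.

\subsection{Description of the ideas}
The main step concerns functions $\phi$ on the residue field. The motivic Fourier transform of \cite{CL10} is injective, but it may vanish generically, as it does for $\phi=1$. We use instead a transform built from a motivic quadratic character. Its generic vanishing forces $\phi$ to have finite support, of a size over which we have no control. It also gives a relation among finitely many functions of two variables, each constant along its own direction. We remove all but one of these by finite differences, a classical device for sums of ridge functions (see e.g.\ \cite{BP}). As the support need not consist of definable points, the differences are taken over the definable set of all its subsets. This yields a difference equation valid away from a few lines. We correct its solution at one point, in the spirit of de Bruijn's theorem on almost additive functions \cite{dB}, so that the equation holds everywhere and can be summed.

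Section \ref{sec:red} reduces arbitrary functions to the residue field, uniformly in families. The additive character is traded for one more residue variable, starting from a construction in \cite{CH}. Valued field variables are removed by cell decomposition, as in \cite{CH}, and value group variables by an interpolation formula with finitely many nodes. Theorem \ref{thm:finite} uses in addition the specialization map of Nicaise and Shinder \cite{NS}. For Theorem \ref{thm:int} we follow the plan of \cite{CGH} of discarding the non-summable terms, with the criterion of \cite{CHc}.

\section{Collections of structures and generic values}\label{sec:setup}

Let $\cL$ be an expansion by constants of the Denef--Pas language, with sorts $\VF$, $\RF$, $\VG$ for the valued field, the residue field and the value group. Our structures are of the form $K=(k\llp t\rrp,k,\ZZ)$, with $k$ of characteristic zero and with the natural maps $\ord$ and $\ac$. By quantifier elimination \cite{Pas}, \cite[Theorem 2.1.1]{CL08}, each formula is equivalent in all such structures to a Boolean combination of ring formulas on $\RF$ and Presburger formulas on $\VG$. In these, the variables and constants of sort $\VF$ occur only through terms $\ac(Q)$ and $\ord(Q)$, with $Q$ a polynomial over $\ZZ$.

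\begin{convention}\label{conv}
Throughout, $\cS$ is a nonempty collection of such structures, with the following properties.
\begin{itemize}
\item[(S1)] If $(k\llp t\rrp,k,\ZZ)$ is in $\cS$ and $k'$ is an elementary extension of $k$, then $(k'\llp t\rrp,k',\ZZ)$, with the same constants, is in $\cS$.
\item[(S2)] A set of sentences holds in some member of $\cS$ whenever each of its finite subsets does.
\end{itemize}
We call $\cS$ \emph{complete} if its members are elementarily equivalent.
\end{convention}

In \cite[Section 2.7]{CL08}, the constants come from $k_1$ and $k_1\llp t\rrp$ for a base field $k_1$, and $k$ runs over the extensions of $k_1$ satisfying a given theory. Then (S1) is clear, and (S2) follows from quantifier elimination and compactness.

We use the terminology of \cite[Section 2]{CH}. A definable set $X$ is a family $(X_K)_{K\in\cS}$ given by one formula, and a point on $X$ is a pair $x=(x_1,K)$ with $x_1\in X_K$. We write $\cS(x)$ for the collection of the expansions by constants of members of $\cS$ which are elementarily equivalent to $(K,x_1)$. The set $\{x\}$ and the fibers above $x$ are $\cS(x)$-definable. The extension of structures in (S1) is elementary by quantifier elimination, so $\cS(x)$ again satisfies Convention \ref{conv}; it is complete. We write $\pt$ for the one-point definable set and $\NN$ for $\VG_{\ge0}$.

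\begin{remark}
In \cite[Convention 3.1.1]{CH} one only asks the residue fields to form an elementary class. When the constants vary, more is needed. Take constants $\gamma$ in $\VG$ and $a$ in $\RF$, let $k$ be algebraically closed, and require that either $\gamma=0$, or $\gamma=1$ and $a$ is the square of a positive integer. All values of $\one_{\gamma=1}([\{v\mid v^2=a\}]-2)$ are zero. If this element were zero, the sentence witnessing this would hold for $\gamma=1$ and all but finitely many integers $a$, and so for a non-square. Counting points modulo a suitable large prime rules this out. Constants ranging over a definable set can instead be treated as coordinates on $Z$.
\end{remark}

\subsection{Motivic functions}\label{sec:functions}
We recall the definitions from \cite[Section 3]{CH}. Let $\AA$ be the ring obtained from $\ZZ[\LL]$ by inverting $\LL$ and all $\LL^i-1$ with $i>0$. Let $\cP(X)$ be the $\AA$-algebra of $\AA$-valued functions on the points of $X$ generated by $\alpha$ and $\LL^\alpha$, for definable $\alpha\colon X\to\VG$. Let $\cP^0(X)$ be its subring generated by $\LL$ and the characteristic functions of definable sets. Let $\cQ(X)$ be the Grothendieck ring of definable sets $Y\subset X\times\RF^m$ over $X$, in which $\LL=[X\times\RF]$. Then
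\[
\cC(X)=\cQ(X)\otimes_{\cP^0(X)}\cP(X),\qquad
\cCexp(X)=\cQexp(X)\otimes_{\cQ(X)}\cC(X).
\]
Here $\cQexp(X)$ is generated by classes $[Y,\xi,\zeta]$, with $Y$ as above and with definable $\xi\colon Y\to\RF$ and $\zeta\colon Y\to\VF$. The relations are isomorphism over $X$, additivity in $Y$, and
\begin{align}
[Y,\xi,\zeta_1+\zeta_2]&=[Y,\xi+\overline{\zeta_1},\zeta_2]\quad\text{if }\ord\zeta_1\ge0,\label{R1}\\
[Y\times\RF,\xi+u,\zeta]&=0.\label{R2}
\end{align}
The bar denotes the residue map. In \eqref{R2}, $u$ is the last coordinate and $\xi,\zeta$ factor through $Y$. The value $f(x)$ is the restriction of $f$ to $\{x\}$, after base change to $\cS(x)$.

If $Y\subset X\times\RF^m$ has projection $\pi$ to $X$, there is a push-forward $\pi_!$ for $\cC$ and for $\cCexp$, which regards a family over $Y$ as a family over $X$; see \cite[Section 5]{CL08} and \cite[Section 3.6]{CL10}. We often write it as a sum over the residue variables. It is linear over the functions on $X$, is invariant under definable bijections over $X$, and commutes with pull-back and base change. Iterated sums can be taken in any order.

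The next lemma is the compactness argument from Case 1 of the proof of \cite[Theorem 1]{CH}.

\begin{lem}\label{lem:local}
Let $U\subset\RF^n$ be definable. Then $\cC(U)=\cQ(U)\otimes_{\ZZ[\LL]}\AA$, and an element of $\cC(U)$ is zero if all its values are zero.
\end{lem}

\begin{proof}
Consider a set of formulas in $n$ residue variables which is finitely satisfiable in $\cS$. By (S2) it is finitely satisfiable in a single member. By quantifier elimination and (S1) it is then satisfied by a point. Hence every cover of $U$ by definable sets has a finite subcover. In particular, definable maps $U\to\VG$ have finite image, which gives the first assertion.

For the second, we may multiply by a unit and assume that the element is $[Y]-[Y']$. Let $y$ be a point on $U$. After multiplying by a further element of $\ZZ[\LL]$ which is a unit in $\AA$, we have $[Y_y]=[Y'_y]$ in $\cQ(\{y\})$. This is witnessed by an $\cS(y)$-definable bijection $Y_y\sqcup Y''\to Y'_y\sqcup Y''$ for some $Y''$. The same formulas give such a bijection above a definable set containing $y$, on which the element is therefore zero. Finitely many of these sets cover $U$.
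\end{proof}

\begin{defn}[Generic value]\label{def:generic}
Let $\cS$ be complete, and let $F$ be the field of those elements of $\RF$ which are definable without parameters. The \emph{generic value} $h(\eta)$ of $h\in\cC(\RF^n)$ is its image in
\[
\varinjlim_{P}\ \cC(\{y\in\RF^n\mid P(y)\neq0\}),
\]
where $P$ runs over the nonzero polynomials in $F[y_1,\dots,y_n]$.

For general $\cS$, a point $z$ on $Z$ and $h\in\cC(Z\times\RF^n)$, we apply this to $\cS(z)$. We write $F_z$ for the field and $h(z,\eta)$ for the generic value of $h(z,\cdot)$.
\end{defn}

If the residue fields are algebraically closed, the $\cS(z)$-definable subsets of $\RF^n$ are the constructible sets over $F_z$, and definable bijections are piecewise isomorphisms. Hence $\cC(\{z\})=K_0(\Var_{F_z})\otimes_{\ZZ[\LL]}\AA$, and $h(z,\eta)$ lies in the corresponding ring for $F_z(y_1,\dots,y_n)$.

\section{A transform which is detected by its generic value}\label{sec:transform}

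Define $\chi$ in $\cC(\RF)$ by
\[
\chi(u)=[\{v\in\RF\mid v^2=u\}]-1.
\]
One has $\chi(1)=1$, and $\chi(i^2u)=\chi(u)$ for each positive integer $i$. Moreover,
\begin{equation}\label{eq:chi}
\sum_{b\neq0}\chi(bu)=0
\end{equation}
as a function of $u$. Indeed, the set $\{(b,v)\mid b\ne0,\ v^2=bu\}$ is parametrized by $v\in\RF^\times$ if $u\neq0$, and by $b\in\RF^\times$ if $u=0$.

\begin{defn}
For $\phi$ in $\cC(Z\times\RF)$, define $\Theta\phi$ in $\cC(Z\times\RF^2)$ by
\[
\Theta\phi(z,a,b)=\phi(z,a)+\sum_{y\in\RF}\phi(z,y)\,\chi\big(b(a-y)\big).
\]
Let $\Theta_n\colon\cC(Z\times\RF^n)\to\cC(Z\times\RF^{2n})$ be obtained by applying $\Theta$ in each of the $n$ variables.
\end{defn}

The map $\Theta_n$ is $\cC(Z)$-linear and commutes with passing to the fiber above a point on $Z$.

\begin{prop}\label{prop:theta}
Let $\cS$ be complete and let $\phi$ be in $\cC(\RF^n)$. If the generic value of $\Theta_n\phi$ is zero, then $\phi=0$.
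\end{prop}

All definable sets in the rest of this section live in the residue field. By Lemma \ref{lem:local}, identities can be checked at points, and we do so without further mention. We often choose an integer depending on the point. This does not change the ring of values, since integers are definable.

\begin{lem}\label{lem:diff}
Let $\cS$ be complete, let $e_0=1,e_1,\dots,e_m$ be in $\cC(\pt)$, and put
\[
D_\delta\psi(u)=\sum_{j=0}^m e_j\,\psi(u+j\delta)\qquad\text{for }\psi\in\cC(\RF).
\]
Suppose that $D_\delta\psi(u)=0$ at each point $(u,\delta)$ for which $u,u+\delta,\dots,u+m\delta$ are all nonzero. Then the restriction of $\psi$ to $\RF^\times$ is the constant $\psi(1)$.
\end{lem}

\begin{proof}
Let $l$ be a positive integer, and consider $\sum_{i,j}e_ie_j\psi(i+jl)$. For fixed $i\ge1$ the sum over $j$ vanishes, and for fixed $j\ge1$ the sum over $i$ vanishes. Hence $D_l\psi(0)=D_1\psi(0)$. Put
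\[
\tilde\psi=\psi-D_1\psi(0)\cdot\one_{\{0\}}.
\]
For each point $u$ and all sufficiently large integers $l$, we have
\begin{equation}\label{eq:correct}
\tilde\psi(u)=-\sum_{j=1}^m e_j\,\psi(u+jl).
\end{equation}
For $u\ne0$ this is the hypothesis, and for $u=0$ it is what we have just shown.

Let $(u,\delta)$ be any point on $\RF^2$. Choose $l$ so large that \eqref{eq:correct} holds at each $u+i\delta$ and that $u+i\delta+jl\neq0$, for $0\le i\le m$ and $1\le j\le m$. Then
\[
D_\delta\tilde\psi(u)=-\sum_{j=1}^m e_j\,D_\delta\psi(u+jl)=0.
\]
So $D_\delta\tilde\psi(u)$ is zero in $\cC(\RF^2)$. Summing over $\delta$ gives
\[
\LL\,\tilde\psi(u)+(e_1+\dots+e_m)\sum_{v\in\RF}\tilde\psi(v)=0.
\]
As $\LL$ is a unit, $\tilde\psi$ is constant. It agrees with $\psi$ on $\RF^\times$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Let $P$ be a nonzero polynomial over $F$ such that $\Theta_n\phi$ vanishes on $\{P\ne0\}$. There is nothing to prove if $n=0$.

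\medskip
\textbf{Case 1.} $n=1$.
\medskip

Let $S$ be the finite definable set of those $a$ for which $P(a,\cdot)$ is the zero polynomial. Let $(a,b)$ be a point with $a\notin S$ and $b\ne0$. There is a positive integer $i$ with $P(a,i^2b)\neq0$, so $\Theta\phi(a,b)=\Theta\phi(a,i^2b)=0$. Thus $\Theta\phi$ vanishes on $(\RF\setminus S)\times\RF^\times$. Summing over $b\ne0$ and using \eqref{eq:chi}, we find that $(\LL-1)\phi$ vanishes outside $S$. Hence so does $\phi$, and
\begin{equation}\label{eq:finite}
\sum_{y\in S}\phi(y)\chi\big(b(a-y)\big)=0\qquad\text{for }a\notin S,\ b\neq0.
\end{equation}

It remains to show that $\phi(y_0)=0$ for each point $y_0$ on $S$. Replace $\cS$ by $\cS(y_0)$, and translate $a$ and $y$ by $y_0$. We may thus assume that $y_0=0$. By \eqref{eq:finite}, the function
\[
\Psi(u,b)=\sum_{y\in S}\phi(y)\chi(u-by)
\]
vanishes on $\Omega=\{(u,b)\mid b\ne0,\ u\notin bS\}$.

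Let $S^*=S\setminus\{0\}$. Since $\cS$ is complete, $S^*$ has the same number $m$ of elements in each structure. We code a subset $I$ of $S^*$ by the coefficients of $\prod_{y\in I}(T-y)$. The subsets then form a finite definable set $\mathcal I\subset\RF^{m+1}$. The relation $y\in I$, the cardinality $|I|$ and the function $\beta(I)=\sum_{y\in I}y^{-1}$ are definable. Put
\[
e_j=(-1)^j\,[\{I\in\mathcal I\mid |I|=j\}],\qquad \psi=\phi(0)\chi,
\]
and note that $e_0=1$. With the notation of Lemma \ref{lem:diff}, we claim that
\begin{equation}\label{eq:cube}
\sum_{I\in\mathcal I}(-1)^{|I|}\,\Psi\big(u+|I|\delta,\ b+\beta(I)\delta\big)=D_\delta\psi(u).
\end{equation}
Indeed, expand the left side as a sum over pairs $(I,y)$. The pairs with $y=0$ give the right side. For $y\in S^*$, the argument of $\chi$ is
\[
u-by+\big(|I|-\beta(I)y\big)\delta,
\]
which does not change when $y$ is added to or removed from $I$. So the definable bijection $(I,y)\mapsto(I\mathbin{\triangle}\{y\},y)$ identifies the sum over even $|I|$ with the sum over odd $|I|$. This proves \eqref{eq:cube}.

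Let $(u,\delta)$ be a point with $u+j\delta\neq0$ for $0\le j\le m$. For all but finitely many integers $b$, all arguments of $\Psi$ in \eqref{eq:cube} lie in $\Omega$. Hence $D_\delta\psi(u)=0$. By Lemma \ref{lem:diff}, we have $\phi(0)\chi(u)=\phi(0)$ on $\RF^\times$. Summing over $u\ne0$ gives $0=(\LL-1)\phi(0)$, and so $\phi(0)=0$.

\medskip
\textbf{Case 2.} $n>1$.
\medskip

We use induction on $n$, for all complete $\cS$ at once. Let $\phi'\in\cC(\RF^2\times\RF^{n-1})$ be obtained from $\phi$ by applying $\Theta$ in the first variable. View $P$ as a polynomial in $a_2,b_2,\dots,a_n,b_n$, and let $P_1(a_1,b_1)$ be a nonzero coefficient. At a point $(a_1,b_1)$ where $P_1$ is nonzero, $\Theta_{n-1}(\phi'(a_1,b_1,\cdot))$ has generic value zero over $\cS(a_1,b_1)$. By induction, $\phi'(a_1,b_1,\cdot)=0$. Thus $\phi'$ vanishes on $\{P_1\neq0\}\times\RF^{n-1}$. For each point $y'$ on $\RF^{n-1}$, Case 1 over $\cS(y')$ now gives $\phi(\cdot,y')=0$. Hence $\phi=0$.
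\end{proof}

Taking algebraically closed residue fields, we obtain a statement about varieties alone.

\begin{cor}
For each field $F$ of characteristic zero, $\Theta_n$ induces an injective $K_0(\Var_F)$-linear map
\[
K_0(\Var_{\Aff^n_F})\otimes_{\ZZ[\LL]}\AA\longrightarrow K_0(\Var_{F(a_1,b_1,\dots,a_n,b_n)})\otimes_{\ZZ[\LL]}\AA,
\]
where $\Aff^n_F$ is affine $n$-space over $F$.
\end{cor}

\section{Reduction to the residue field}\label{sec:red}

We remove in turn the exponentials, the valued field variables and the value group variables.

\begin{prop}[Exponentials]\label{prop:exp}
Let $f_1,\dots,f_s$ be in $\cCexp(X)$. There are a definable set $\widetilde X\subset X\times\RF^{r+1}$ for some $r$, and $\cC(X)$-linear maps
\[
\Lambda\colon\cCexp(X)\to\cC(\widetilde X),\qquad \Sigma\colon\cC(\widetilde X)\to\cCexp(X),
\]
such that $\Sigma\Lambda f_j=f_j$ for each $j$. Both maps are compatible with base change and with restriction to definable subsets of $X$.
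\end{prop}

\begin{proof}
Fix finitely many classes $[Y_i,\xi_i,\zeta_i]$ whose $\cC(X)$-span contains the $f_j$. The proof of \cite[Proposition 4.3]{CH} provides a definable $X'\subset X\times\RF^r$ and a definable $\tau\colon X'\to\VF$ such that
\begin{itemize}
\item[($*$)] for each $i$ and each $y\in Y_i$ above $x\in X$, there is exactly one $a\in X'$ above $x$ with $\ord(\zeta_i(y)-\tau(a))\ge0$.
\end{itemize}
Namely, the $\zeta_i$ take boundedly many values above $x$. One averages these values in each class modulo the valuation ring, and parametrizes the finite set of averages by residue variables.

Put $\widetilde X=X'\times\RF$, with coordinates $(a,u)$ and projection $\pi$ to $X$. For any generator $[Y,\xi,\zeta]$ of $\cQexp(X)$, let $q\in\cQ(\widetilde X)$ be the class of the family whose fiber at $(a,u)$, above $x$, is
\[
\big\{y\in Y_x\ \big|\ \ord(\zeta(y)-\tau(a))\ge0,\quad \xi(y)+\overline{\zeta(y)-\tau(a)}=u\big\}.
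\]
Set $\Lambda[Y,\xi,\zeta]=q(a,u)-q(a,0)$. The class $q$ respects isomorphism, additivity and \eqref{R1}. For a generator as in \eqref{R2}, it does not depend on $u$. So $\Lambda$ is well defined on $\cQexp(X)$. It is $\cQ(X)$-linear, and hence extends to $\cCexp(X)$.

Set $\Sigma\psi=\pi_!(\psi\cdot[\widetilde X,u,\tau])$. By \eqref{R2}, $\Sigma$ kills $q(a,0)$. For the generator $[Y_i,\xi_i,\zeta_i]$, property $(*)$ makes $\tau(a)$ a definable function $\tau_i$ of $y\in Y_i$, and
\[
\Sigma q=[Y_i,\ \xi_i+\overline{\zeta_i-\tau_i},\ \tau_i]=[Y_i,\xi_i,\zeta_i]
\]
by \eqref{R1}. Hence $\Sigma\Lambda f_j=f_j$. The compatibilities are clear from the formulas.
\end{proof}

A value $f(x)$ can vanish merely because $x$ makes new residue elements definable. We therefore need points at which this does not happen.

\begin{lem}\label{lem:lift}
Let $\cS$ be complete, with $F$ as in Definition \ref{def:generic}. Given $\alpha\in\ZZ^e$ and $\xi\in(F^\times)^e$, there is a point $x$ on $\VF^e$ with $\ord x_i=\alpha_i$ and $\ac x_i=\xi_i$ for all $i$, such that base change $\cC(\pt)\to\cC(\{x\})$ is an isomorphism.
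\end{lem}

\begin{proof}
Fix $K=(k\llp t\rrp,k,\ZZ)$ in $\cS$. The subfield of $k\llp t\rrp$ generated by the constants has its angular components in $F$. Let $L$ be a subfield containing it, maximal with $\ac(L)\subset F$. Let $\kappa\subset F$ be its residue field.

Suppose that there is $\omega\in F\setminus\kappa$. If $\omega$ is transcendental over $\kappa$, let $w$ be any lift of it. Otherwise, lift its minimal polynomial to a monic polynomial over the valuation ring of $L$, and let $w$ be the root with residue $\omega$ given by Hensel's lemma. In both cases $L(w)$ has residue field $\kappa(\omega)$ and the same value group as $L$. Then $\ac(L(w))\subset F$, contradicting maximality. So $\kappa=F$.

If $L$ is trivially valued, put $\varpi=t$. Otherwise its value group is $l\ZZ$ with $l\ge1$, and since $\kappa=F$ it has an element of order $l$ and angular component $1$. By Hensel's lemma, this element is $\varpi^l$ for some $\varpi$ with $\ord\varpi=1$ and $\ac\varpi=1$. In both cases $L(\varpi)$ has residue field $F$, and its value group is generated by $\ord\varpi$. Hence $\ac(L(\varpi))\subset F$, and so $\varpi\in L$.

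We can therefore find $x\in L^e$ with the required orders and angular components. By quantifier elimination, a subset of $k^m$ which is definable from $x$ is defined by a ring formula with parameters in $F$. It is thus definable without $x$. This also applies to graphs of bijections, so $\cQ(\pt)\to\cQ(\{x\})$ is an isomorphism. Now tensor with $\AA$.
\end{proof}

\begin{prop}[Valued field variables]\label{prop:VF}
Let $X\to Z$ be definable and let $f_1,\dots,f_s$ be in $\cC(X)$. There are a definable set $W\subset Z\times\RF^m\times\VG^r$, a definable map $\rho\colon X\to W$ over $Z$, and $G_j\in\cC(W)$ with $f_j=\rho^*G_j$, such that the following holds. Above each point $w$ on $W$ there is a point $x$ on $X_w$ for which $\cC(\{w\})\to\cC(\{x\})$ is an isomorphism.
\end{prop}

\begin{proof}
Replace $X$ by the graph of $X\to Z$. Apply cell decomposition \cite{Pas}, in the form of \cite[Theorem 7.2.1]{CL08}, to one valued field variable after the other, subtracting the center each time; compare \cite[Proposition 4.6]{CH}. This partitions $X$ into finitely many definable sets. Each of them is in definable bijection over $Z$ with a set
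\[
\{(w,x)\in W'\times\VF^e\mid \ord x_i=\alpha_i(w),\ \ac x_i=\xi_i(w)\text{ for all }i\},
\]
on which each $f_j$ is a pull-back from $W'$. Here $W'\subset Z\times\RF^{m'}\times\VG^{r'}$, and $\alpha_i\colon W'\to\VG$ and $\xi_i\colon W'\to\RF^\times$ are definable. Let $W$ be the disjoint union of the sets $W'$, and apply Lemma \ref{lem:lift} to $\cS(w)$.
\end{proof}

\begin{prop}[Interpolation on the value group]\label{prop:VG}
Let $B$ be a definable set and let $G_1,\dots,G_s$ be in $\cC(B\times\VG^r)$. There are definable maps $\gamma_1,\dots,\gamma_M\colon B\to\VG^r$ and $\ell_1,\dots,\ell_M$ in $\cP(B\times\VG^r)$ such that, for each $j$,
\[
G_j(p,v)=\sum_{i=1}^M\ell_i(p,v)\,G_j(p,\gamma_i(p))\qquad\text{in }\cC(B\times\VG^r).
\]
\end{prop}

\begin{proof}
It suffices to treat $r=1$. Indeed, that case, with base $B\times\VG^{r-1}$, expresses the $G_j$ through finitely many functions on $B\times\VG^{r-1}$, to which induction applies.

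By quantifier elimination and Presburger cell decomposition \cite[Theorem 1]{C03}, the set $B\times\VG$ is a finite disjoint union of sets
\[
D=\{(p,\alpha(p)+e\nu)\mid p\in B',\ \nu\in\NN,\ \nu<\beta(p)\}.
\]
Here $B'\subset B$ and $\alpha$ are definable, $e$ is a nonzero integer, and $\beta$ is definable or $\infty$. We can arrange that on $D$ the residue families occurring in the $G_j$ do not depend on $\nu$, and that the $\VG$-valued functions occurring in them are affine in $\nu$ with constant integer slope. Thus on $D$,
\begin{equation}\label{eq:exppoly}
G_j(p,\alpha(p)+e\nu)=\sum_{0\le a<A}\ \sum_{b\in J}c_{j,a,b}(p)\,\nu^a\LL^{b\nu},
\end{equation}
for some $A\ge1$, a finite set $J\subset\ZZ$, and $c_{j,a,b}\in\cC(B')$.

Let $\mathsf T$ be the shift on sequences $\NN\to\AA$, and let $E$ be the kernel of $\prod_{b\in J}(\mathsf T-\LL^b)^A$. This polynomial is monic of degree $R=A|J|$. So $E$ has a basis $\lambda_0,\dots,\lambda_{R-1}$ such that, for $\nu<R$, the value $\lambda_i(\nu)$ is $1$ if $\nu=i$ and $0$ otherwise. In particular,
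\begin{equation}\label{eq:lagrange}
\nu^a\LL^{b\nu}=\sum_{i<R}\lambda_i(\nu)\,i^a\LL^{bi}\qquad(a<A,\ b\in J).
\end{equation}
For $b\ne b'$ the difference $\LL^b-\LL^{b'}$ is a unit in $\AA$. By the Chinese remainder theorem, $E$ is therefore spanned by the sequences $\binom{\nu}{a}\LL^{b\nu}$. On each class $\nu=\nu_0+a!\,\nu'$, the coefficient $\binom\nu a$ is a polynomial in $\nu'$ over $\ZZ$. Hence the $\lambda_i$ belong to $\cP(\NN)$, and \eqref{eq:lagrange} holds in this ring of functions.

For $i<R$, put $\gamma_i(p)=\alpha(p)+ei$ on $B'$ and $\ell_i(p,\alpha(p)+e\nu)=\lambda_i(\nu)$ on $D$, and extend both by zero. Where $i\ge\beta(p)$, the function $\ell_i$ vanishes. Where $i<\beta(p)$, formula \eqref{eq:exppoly} computes $G_j(p,\gamma_i(p))$. So \eqref{eq:lagrange} gives $\one_DG_j=\sum_i\ell_i\,G_j(p,\gamma_i(p))$. It remains to add up over the sets $D$.
\end{proof}

\begin{prop}\label{prop:red}
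Let $X\to Z$ be definable and let $f_1,\dots,f_s$ be in $\cCexp(X)$. There are a definable set $U\subset Z\times\RF^n$ and functions $\phi_1,\dots,\phi_s$ in $\cC(Z\times\RF^n)$, vanishing outside $U$, with the following properties. For a point $z$ on $Z$ and $c_j\in\cC(\{z\})$, write $f=\sum_j c_jf_j|_{X_z}$ and $\phi=\sum_j c_j\phi_j(z,\cdot)$.
\begin{itemize}
\item[(a)] If $\phi=0$, then $f=0$. Likewise, if $\phi_j=0$, then $f_j=0$.
\item[(b)] For each point $y$ on $U_z$ there is a point $x(y)$ on $X_z$, independent of the $c_j$, such that $f(x(y))=0$ implies $\phi(y)=0$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\pi\colon\widetilde X\to X$, $\Lambda$ and $\Sigma$ from Proposition \ref{prop:exp}. By Proposition \ref{prop:VF}, write $\Lambda f_j=\rho^*G_j$, with $\rho\colon\widetilde X\to W\subset B\times\VG^r$ and $B=Z\times\RF^m$. Extend the $G_j$ by zero to $B\times\VG^r$, and take $\gamma_1,\dots,\gamma_M$ from Proposition \ref{prop:VG}. Viewing $1,\dots,M$ as elements of $\RF$, put
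\[
U=\{(p,i)\in B\times\{1,\dots,M\}\mid (p,\gamma_i(p))\in W\},\qquad \sigma(p,i)=(p,\gamma_i(p)).
\]
Let $\phi_j$ be $\sigma^*G_j$ on $U$ and zero elsewhere on $Z\times\RF^{m+1}$.

Put $G=\sum_jc_jG_j|_{W_z}$. If $\phi=0$, then $G=0$ by the interpolation formula, and hence $f=\Sigma\Lambda f=\Sigma\rho^*G=0$. The same argument applies to $\phi_j$ and $f_j$. This proves (a).

For (b), put $w=\sigma(y)$. Take $\tilde x$ above $w$ as in Proposition \ref{prop:VF}, and let $x(y)=\pi(\tilde x)$. If $f(x(y))=0$, then $\Lambda f$ vanishes on the fiber of $\pi$ above $x(y)$, and so at $\tilde x$. Now $(\Lambda f)(\tilde x)$ is the image of $G(w)$ under the isomorphism $\cC(\{w\})\to\cC(\{\tilde x\})$. Thus $G(w)=0$, and its base change $\phi(y)$ is zero too.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Take $\phi_j\in\cC(Z\times\RF^n)$ from Proposition \ref{prop:red} and put $h_j=\Theta_n\phi_j$, a function on $Z\times\RF^{2n}$. For given $z$ and $c_j$ we then have $h=\Theta_n\phi$.

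Clearly (2) implies (1). If (1) holds, all values of $\phi$ vanish by Proposition \ref{prop:red}(b). Then $\phi=0$ by Lemma \ref{lem:local}, so $h=0$ and (3) holds. If (3) holds, then $\phi=0$ by Proposition \ref{prop:theta} for $\cS(z)$, and (2) follows from Proposition \ref{prop:red}(a).

By these equivalences, all $h_j(z,\eta)$ vanish if and only if all values of $f_j$ do. It remains to see that $f_j=0$ in this case. Apply Proposition \ref{prop:red} once more, now to $X\to\pt$. The resulting function on a power of $\RF$ has all its values zero by (b). It is thus zero by Lemma \ref{lem:local}, and (a) gives $f_j=0$.
\end{proof}

For Theorem \ref{thm:finite} we use the following consequence of \cite[Theorem 3.1.1]{NS}. For each field $\kappa$ of characteristic zero, there is an additive map $K_0(\Var_{\kappa\llp t\rrp})\to K_0(\Var_\kappa)$ which sends the class of the generic fiber of any smooth proper $\kappa[[t]]$-scheme to the class of its special fiber. Call an element of $K_0(\Var_V)$ \emph{smooth} if it is a $\ZZ$-linear combination of classes of smooth proper $V$-schemes. The smooth elements form a subring, which contains $\LL=[\mathbb P^1_V]-1$.

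\begin{lem}\label{lem:spec}
Let $V$ be a smooth irreducible variety over a field of characteristic zero. If a smooth element of $K_0(\Var_V)$ has zero fiber at the generic point of $V$, then it has zero fiber at every point of the scheme $V$.
\end{lem}

\begin{proof}
A regular system of parameters at $y\in V$ gives a chain of specializations $y_0,\dots,y_l=y$, starting at the generic point, such that the local ring of the closure of $y_i$ at $y_{i+1}$ is a discrete valuation ring. Its completion is isomorphic to $\kappa(y_{i+1})[[t]]$. By the result just quoted, vanishing at $y_i$ implies vanishing at $y_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $U$ and the $\phi_j$ from Proposition \ref{prop:red}. Apply quantifier elimination to the finitely many definable sets and $\VG$-valued functions occurring in the $\phi_j$. The ring formulas so obtained involve $z$ and the constants only through a definable map $w\colon Z\to\RF^e$. For fixed $z$, the $\VG$-valued functions are constant on the atoms of the finite Boolean algebra defined by these ring formulas. Consequently, there are finitely many $\beta_i\in K_0(\Var_{\Aff^{e+n}_\QQ})$ with the following property. For each $z$, each $\phi_j(z,\cdot)$ is an $\AA$-linear combination of the pull-backs of the $\beta_i$ to the fiber $\Aff^n_{F_z}$ above $w(z)\in F_z^e$.

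There is a finite partition of $\Aff^{e+n}_\QQ$ into locally closed subvarieties $V$ such that $V\to\Aff^e_\QQ$ has smooth fibers and all $\beta_i|_V$ are smooth. Indeed, any irreducible closed subvariety $V_0$ has a dense open subset with these properties. The first comes from generic smoothness. The second comes from spreading out, since $K_0(\Var_{\QQ(V_0)})$ is generated by smooth proper varieties, by resolution of singularities. One concludes by Noetherian induction.

For each $z$, the fibers $V_{w(z)}$ are smooth $F_z$-varieties which partition $\Aff^n_{F_z}$. The total number of their irreducible components is bounded by an integer $N$ independent of $z$. A point $y$ on $\RF^n$ over $\cS(z)$ determines a point of the scheme $\Aff^n_{F_z}$, with residue field $F_z(y)$. The value at $y$ is the fiber at that point, taken in $K_0(\Var_{F_z(y)})\otimes_{\ZZ[\LL]}\AA$. By (S1), each point of the scheme arises in this way. For each component $C$, choose $y_C$ giving its generic point. Let $E_z$ consist of the points $x(y_C)$, for those $y_C$ which lie on $U_z$.

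Clearly (1) implies (4). Suppose that (4) holds. By Proposition \ref{prop:red}(b), and since $\phi$ vanishes outside $U_z$, we have $\phi(y_C)=0$ for each $C$. Each $c_j$ is an $\AA$-linear combination of classes of smooth proper $F_z$-varieties. So, for a suitable $\Delta\in\ZZ[\LL]$ which is a unit in $\AA$, the function $\Delta\phi|_C$ comes from a smooth element of $K_0(\Var_C)$. After multiplying by another such unit, this element has zero generic fiber. By Lemma \ref{lem:spec}, $\phi$ vanishes at all points on $C$. Hence $\phi=0$ by Lemma \ref{lem:local}, and $f=0$ by Proposition \ref{prop:red}(a).
\end{proof}

\subsection{}
We list the known facts on integrability which are needed for Theorem \ref{thm:int}. Integrable means integrable over $Z$ in relative dimension $d$, except for functions on subsets of $Z\times\RF^m\times\VG^r$, where the relative dimension is $0$.

\begin{itemize}
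\item[(I1)] The integrable elements of $\cCexp(X)$ are the finite sums of products $q\varphi$, with $q\in\cQexp(X)$ and $\varphi\in\cC(X)$ integrable. Integrability is preserved by multiplication with elements of $\cQ(X)$, by pull-back and summation along projections omitting residue variables, and by restriction to a fiber $X_z$. See \cite[Theorems 10.1.1, 14.1.1]{CL08} and \cite[Sections 3, 4]{CL10}.

\item[(I2)] Let $\varphi\in\cC(X)$. There are a definable map $\rho\colon X\to W\subset Z\times\RF^m\times\VG^r$ over $Z$, a definable set $W_d\subset W$ and a definable $\alpha\colon W_d\to\VG$, such that $\varphi$ is a pull-back along $\rho$, and such that for each $G\in\cC(W)$ the function $\rho^*G$ is integrable if and only if $\LL^{-\alpha}G|_{W_d}$ is. See \cite[Propositions 4.6, 4.7]{CH}; the set $W_d$ indexes the boxes of dimension $d$.

\item[(I3)] Let $H$ be of class $\cC$ on a definable subset of $Z\times\RF^m\times\VG^r$. After a finite partition and affine reparametrizations over $Z\times\RF^m$, each part has the form $\NN^{l}\times A$, where $A$ has finite fibers over $Z\times\RF^m$, and $H$ is there a finite sum $\sum c_{a,b}\,\nu^a\LL^{b\cdot\nu}$ with $c_{a,b}\in\cC(A)$, $a\in\NN^l$, $b\in\ZZ^l$. Let $H^-$ be obtained by keeping only the terms in which all entries of $b$ are negative. Then $H^-$ is integrable, and $H$ is integrable if and only if $H=H^-$. See the existence part of \cite[Proposition 4.1]{CH}, and \cite[Proposition 3.1]{CHc} with the remark following it.
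\end{itemize}
The data in (I2) and (I3) restrict to data of the same kind above each point $z$ on $Z$. So both criteria also apply in the fibers.

\begin{proof}[Proof of Theorem \ref{thm:int}]
Take $\pi\colon\widetilde X\to X$, $\Lambda$ and $\Sigma$ from Proposition \ref{prop:exp} for $f$. For $q\in\cQexp(X)$ and $\varphi\in\cC(X)$ we have $\Lambda(q\varphi)=\Lambda(q)\,\pi^*\varphi$, with $\Lambda(q)\in\cQ(\widetilde X)$. So $\Lambda$ preserves integrability by (I1). The same holds for $\Sigma$, and for both maps above any point on $Z$.

Apply (I2) to write $\Lambda f=\rho^*G$, and apply (I3) to $H=\LL^{-\alpha}G|_{W_d}$. Let $G'$ be equal to $\LL^{\alpha}H^-$ on $W_d$ and to $G$ on the rest of $W$. Then
\[
f^{\rm int}=\Sigma\rho^*G'
\]
is integrable, so (2) implies (1). Conversely, suppose that $f|_{X_z}$ is integrable. Then $\Lambda f$, and hence $H$, is integrable above $z$. By (I3) we have $H=H^-$ above $z$, and so $G=G'$ above $z$. Therefore $f^{\rm int}$ agrees with $\Sigma\Lambda f=f$ on $X_z$. Finally, Theorem \ref{thm:generic} for $f-f^{\rm int}$ provides $h$ such that (2) and (3) are equivalent.
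\end{proof}

\subsection{}
We recall from \cite[Section 5.3]{CL08} that
\[
\cC_+(X)=\cQ_+(X)\otimes_{\cP^0_+(X)}\cP_+(X).
\]
Here $\cQ_+(X)$ is the Grothendieck semiring of definable sets $Y\subset X\times\RF^m$. The semiring $\cP_+(X)$ consists of the functions in $\cP(X)$ whose values become non-negative when $\LL$ is replaced by any real $q>1$. Its subsemiring $\cP^0_+(X)$ is generated by the characteristic functions and by $\LL-1$, which corresponds to $[X\times\RF^\times]$. Values at points are defined as for $\cC$.

\begin{proof}[Proof of Theorem \ref{thm:plus}]
Let $\omega=[\RF\setminus\{0,1\}]$, and consider the constants
\[
a=2(\LL-1),\qquad b=\omega^2\otimes1,\qquad b'=1\otimes(\LL-2)^2
\]
in $\cC_+(\pt)$. Since $\omega+1=\LL-1$ in $\cQ_+(\pt)$, we have $a+b=(\LL-1)^2+1$. Computing in $\cP_+(\pt)$ gives $a+b'=(\LL-1)^2+1$ as well. By induction, $a+ib=a+ib'$ for each integer $i\ge0$. So, with $\nu$ the coordinate on $\NN$, the functions
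\[
f=a+\nu b,\qquad f'=a+\nu b'
\]
have the same value at each point.

Call two sequences of non-negative real numbers equivalent if each is bounded by a constant multiple of the other. The equivalence classes form a semiring $\mathcal G$ under termwise operations. Fix $K$ in $\cS$. Define $\cP_+(\NN)\to\mathcal G$ by evaluating at the points $(i,K)$ and replacing $\LL$ by $2$. Define $\cQ_+(\NN)\to\mathcal G$ by sending $[Y]$ to the characteristic sequence of the set of $i$ above which $Y_K$ is nonempty. Both maps are homomorphisms of semirings; for the second, note that $1+1=1$ in $\mathcal G$. They agree on characteristic functions, and both send $\LL-1$ to $1$. So they induce a homomorphism $\cC_+(\NN)\to\mathcal G$. It sends $f$ to the class of $(2+i)_i$ and $f'$ to the class of the constant sequence $2$. Hence $f\neq f'$.
\end{proof}

\begin{remark}
The failure is not only due to elements of $\cP_+$ with a real zero, such as $(\LL-2)^2$. Take the base field $\CC$ and algebraically closed residue fields. By Borisov \cite{Bor}, there are irreducible varieties $B$ and $B'$ which have the same class in $K_0(\Var_\CC)$ and are not stably birational. Choose $A$ with $[A]+[B]=[A]+[B']$ in $\cQ_+(\pt)$. As above, $[A]+\nu[B]$ and $[A]+\nu[B']$ have the same values.

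To separate them, consider $\nu=i!$ with $i$ large. In a term $[Y]\otimes p$, the fiber $Y_\nu$ is then independent of $i$, and $p(\nu)=\sum c_{a,b}\nu^a\LL^{b\nu}$ with $b\in\QQ$ and $c_{a,b}\in\QQ(\LL)$. Discard the term if $Y_\nu$ is empty or all $c_{a,b}$ vanish. Otherwise, let $(b,a)$ be lexicographically maximal with $c_{a,b}\ne0$, and give the term the weight $(b,a,\deg c_{a,b}+\dim Y_\nu)$. This leading coefficient $c_{a,b}$ is non-negative at each $q>1$, so leading terms never cancel. To a sum of terms, attach the lexicographically largest weight, together with the set of stable birational classes of the top-dimensional components of the $Y_\nu$ in the terms of that weight. This respects the relations defining $\cC_+(\NN)$. It yields the class of $B$ for the first function and that of $B'$ for the second.
\end{remark}

\end{document}
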